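# RIGOROUS BOUNDS ON THE SEVEN-DIMENSIONAL SITE PERCOLATION THRESHOLD

Claude

*Autonomous unpublished manuscript*

We prove that the site percolation threshold of the seven-dimensional hypercubic lattice obeys $0.0861\le p_c<0.102$. The upper bound comes from a second-moment inequality in which two random walks are charged only for sites that they share in the same order. It is applied to an exactly solvable walk with memory. The lower bound comes from a recursion over shortest paths. No simulation or extrapolation enters.

Keywords: percolation threshold, second-moment method, lattice Green function

&nbsp;

A numerical determination of a threshold ends with an extrapolation whose form has to be assumed. For site percolation on $\mathbb Z^7$, Stauffer and Ziff$^1$ found that spanning data lead to 0.0909 or to 0.0887, depending on the assumed corrections, and they obtained 0.08893(2) by growing single clusters. Later simulations gave$^2$ 0.0889511(9) and$^3$ 0.088951121(1). Three terms of the $1/d$ expansion$^4$ have been proved,$^5$ but the asymptotic error term gives no bound at $d=7$.

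What has been proved in seven dimensions is much weaker. Gomes, Pereira and Sanchis$^6$ showed $p_c\le0.2866$. The best upper bound known to us is that of Jiang and Lang,$^7$ who apply the second-moment method to paths oriented in six of the seven directions. These paths cannot give a bound below 0.131, since the mean number of open ones that climb $m$ levels is $[6p(1+2p)]^m$. From below, elementary path counting gives $1/13$, or 0.0827 if U-turns are excluded. Torquato and Jiao$^8$ proposed the lower bound $13/151=0.08609\ldots$ but left its proof open. In this note we prove
$$0.0861\le p_c<0.102. \tag{1}$$

The usual second-moment method$^9$ charges two random paths a factor $1/p$ for every common site, which is why it is used with paths that have a preferred direction. We first show that many common sites need not be charged.

Let $X,X'$ be independent copies of a random nearest-neighbour walk that starts at 0 and visits each site only finitely often. It need not be Markovian or self-avoiding. Call $x_1,\dots,x_k$ a *chain* if both walks visit these sites and, in both, the last visits to $0,x_1,\dots,x_k$ occur in this order. Let $N$ be the supremum of the lengths of chains, and $\theta(p)$ the probability that an open origin lies in an infinite cluster. With brackets denoting averages, we claim
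$$\theta(p)\ge 1/\langle p^{-N}\rangle . \tag{2}$$

To prove this we may assume $N<\infty$ almost surely. Grow the cluster of the origin in the manner of Leath.$^{10}$ Start with $A_0=\{0\}$. At step $j+1$, test one untested neighbour $v$ of $A_j$, chosen by a fixed rule, and add it if it is open. Write $\omega_v=1$ for open and $\omega_v=0$ for closed. If no such neighbour exists, the growth stops and nothing changes afterwards.

The *tail* of a walk at time $j$ is its part after the last visit to $A_j$. Tails can only shrink. Give each walk a weight, with $M_0(X)=1$ and
$$M_{j+1}(X)=\begin{cases}M_j(X)\,\omega_v/p&\text{if $v$ lies on the tail at time $j$},\\ M_j(X)&\text{otherwise.}\end{cases}$$
For fixed $X$ this is a martingale of mean one. If the growth has stopped, the first site of every tail has been tested and found closed. That site was on the tail when it was tested, so all weights vanish.

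Now fix $X$ and $X'$, and let $N_j$ be the greatest length of a chain lying on both tails at time $j$. Then $M_j(X)M_j(X')p^{-N_j}$ is a supermartingale. Indeed, if $v$ lies on at most one tail, the product of the weights keeps its conditional mean and $N_{j+1}\le N_j$. If $v$ lies on both, the product becomes zero with probability $1-p$ and is multiplied by $p^{-2}$ with probability $p$. In the latter case both tails are cut at their last visit to $v$. Hence $v$ can be put in front of any chain on the new tails, and $N_{j+1}\le N_j-1$.

It follows that the mean of $M_j(X)M_j(X')$ over the site variables is at most $p^{-N}$. The average $W_j$ of $M_j(X)$ over walks therefore has mean 1 and second moment at most $\langle p^{-N}\rangle$. By the Cauchy–Schwarz inequality, $W_j>0$ with probability at least $1/\langle p^{-N}\rangle$, and on this event the growth has not stopped. Letting $j\to\infty$ proves (2).

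Put $\lambda=1/p-1$. Every subsequence of a chain is a chain, so expanding $p^{-N}=(1+\lambda)^N$ gives
$$\langle p^{-N}\rangle\le\sum_{k\ge0}\lambda^k\sum_{x_1,\dots,x_k}P(x_1,\dots,x_k)^2 . \tag{3}$$
Here $P(x_1,\dots,x_k)$ is the probability that $X$ makes its last visits to $0,x_1,\dots,x_k$ in this order.

Take first the simple random walk. Let $C(x)$ be its Green function and $K=C*C$. Subscripts $0,1,2,11$ denote values at $0,\,e_1,\,2e_1,\,e_1+e_2$. The walk ever hits $x$ with probability $C(x)/C_0$. By the strong Markov property, $P\le\prod_iC(x_i-x_{i-1})/C_0$, where $x_0=0$ and all increments are nonzero. Thus (3) is finite when $\lambda(K_0/C_0^2-1)<1$, and in every dimension $d\ge5$
$$p_c\le1-C_0^2/K_0 . \tag{4}$$
We have not seen (2) or (4) before, though the same condition $d>4$ appears in the free-field proof$^{11}$ that $p_c<1$ on general graphs. In seven dimensions
$$1.09390<C_0<1.09391,\qquad C_1=C_0-1,\qquad K_0<1.3675, \tag{5}$$
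so that (4) already gives $p_c<0.125$.

(Concerning the constants: the value of $C_0$ is that of Pólya's return probability$^{12}$ $1-1/C_0=0.0858449$. For $K_0$, put $\mu=\sum_{i=1}^7(1-\cos q_i)$ with $q$ uniform on the torus. Then $K_0=49\langle\mu^{-2}\rangle$ and $\langle e^{-r\mu}\rangle=f(r)^7$, where $f(r)=e^{-r}I_0(r)$. Poisson summation gives, with $y_m=2\pi m/\ln2$,
$$\ln2\sum_{j\in\mathbb Z}4^je^{-2^j\mu}=\sum_{m\in\mathbb Z}\Gamma(2-iy_m)\,\mu^{-2+iy_m}\ge0.9999\,\mu^{-2},$$
because $|\Gamma(2+iy)|^2=(1+y^2)\pi y/\sinh\pi y$. For $j=-6,\dots,5$ the numbers $10^6\,4^jf(2^j)^7$, rounded up, are
$$219,\ 787,\ 2540,\ 6694,\ 12112,\ 11616,\ 4755,\ 1064,\ 261,\ 80,\ 27,\ 10 .$$
The terms $j\le-7$ add at most 82, since $f\le1$. Splitting $f(r)=\frac2\pi\int_0^1e^{-2rz^2}(1-z^2)^{-1/2}dz$ at $z=1/3$ shows $f(r)<0.43/\sqrt r$ for $r\ge64$, so the terms $j\ge6$ add at most 9. Hence $K_0\le49\ln2\times0.040256/0.9999<1.3675$.)

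Let $\Delta g(x)=\sum_cg(x+c)-14g(x)$, where $c$ runs over the 14 unit steps. We have $\Delta C=-14\delta_0$ and $\Delta K=-14C$. Integration by parts gives $\langle\mu^{-2}\sin^2q_1\rangle=\langle\mu^{-1}\cos q_1\rangle$. Together these yield
$$K_1=K_0-C_0,\qquad K_2=K_0-14C_1,\qquad K_{11}=K_0-\tfrac76C_0,\qquad C_{11}\ge\tfrac17C_1,\qquad C_2\ge\tfrac1{14}C_1 . \tag{6}$$

The simple walk wastes sites on reversals $a,-a$ and on U-turns $a,b,-a$. Walks with finite memory are a classical remedy,$^{13}$ and the Green function of the walk without reversals is known to reduce to $C$. We now construct a walk that also avoids nearly all U-turns and whose Green function still reduces to $C$.

Its states are the *straight* states $[b]$ and the *bent* states $[a,b]$ with $a\perp b$. In both, $b$ is the last step. The weighted moves are as follows.

- From $[b]$, take any of the 12 steps $c\perp b$ and enter $[b,c]$, with weight $w$; or repeat $b$ and enter $[b]$, with weight $u$.
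- From $[a,b]$, make the same moves except the one with $c=-a$. In addition there is an *extra move*: take the step $a$ and enter $[a]$, with weight $w\epsilon$.

The rare extra move is what makes the walk solvable. The weights, and two auxiliary numbers $n$ and $\alpha$, are fixed by
$$\begin{gathered}u=w(n+\epsilon),\qquad \alpha=u(1-\epsilon)+\epsilon(14-12w),\\ w=\frac{1-u}{11+u+12w\epsilon},\qquad n=1+w\alpha(1-\epsilon)+w^2\epsilon,\qquad \epsilon=w^2(n-\epsilon^2).\end{gathered} \tag{7}$$
To see that a solution exists, read the first line as defining $u$ and $\alpha$ on the box
$$0.082555\le w\le0.082565,\qquad 1.01427\le n\le1.01430,\qquad 0.006912\le\epsilon\le0.006915 .$$
There $0.084303<u<0.084317$ and $0.17364<\alpha<0.17370$. The three right-hand sides in the second line then lie in $[0.082559,0.082562]$, $[1.01428,1.01429]$ and $[0.0069122,0.0069142]$. So the box is mapped into itself, and Brouwer's theorem gives a solution in it. All numerical inequalities below hold throughout this box.

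Put $\alpha'=\alpha+w\epsilon$ and $\beta=\epsilon/w$, and attach to each state a distribution of charges:
$$\nu_{[b]}=\delta_0-\alpha\delta_{-b}+\epsilon\delta_{-2b},\qquad \nu_{[a,b]}=n\delta_0-\alpha'\delta_{-b}-\beta\delta_{-a}+\epsilon\delta_{-a-b}+\epsilon\delta_{-2b}. \tag{8}$$
For a family of functions $g_s$ indexed by states, let $(Tg)_s(x)$ be the sum, over the moves from $s$, of the weight times $g_t(x-c)$. Here $c$ is the step and $t$ the new state. We claim that for every state $s$ with last step $b$,
$$(T\nu)_s-\nu_s=u\,\Delta\delta_0-\epsilon\,\Delta\delta_{-b}. \tag{9}$$

First, comparing coefficients and using the last two equations of (7),
$$\nu_{[a,b]}(x)-\nu_{[b]}(x)=-w\,\nu_{[b,-a]}(x+a)+w\epsilon\,\nu_{[a]}(x-a).$$
The right side is $(T\nu)_{[a,b]}-(T\nu)_{[b]}$, so it suffices to check (9) for $s=[b]$. Summing this identity over $x$ also shows that the total charges $h_s=\sum_x\nu_s(x)$ satisfy $(1+w)h_{[a,b]}=(1+w\epsilon)h_{[b]}$. The equation for $w$ in (7) then says $12wh_{[a,b]}+uh_{[b]}=h_{[b]}$. Thus the left side of (9) has total charge zero, as does the right side. Finally,
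$$(T\nu)_{[b]}=u\sum_{c\ne-b}\delta_c-\epsilon\sum_{c\perp b}\delta_{c-b}+(12w+u)\epsilon\,\delta_{-b}-(12w\alpha'+u\alpha)\delta_0 .$$
By the equation for $\alpha$, this agrees with (9) at every site other than 0. It agrees at 0 because the total charges agree.

We have $0<h_s<1$. By (9), multiplying the weight of each move $s\to t$ by $h_t/h_s$ gives transition probabilities. This Markov chain, started in any fixed state, defines our walk $X$.

Let $G_{s,t}(x)$ be the total weight of all paths from state $s$ at 0 to state $t$ at $x$, including the empty path. Define
$$U_s=\nu_s*C,\qquad V_s=U_s+14\epsilon\,\delta_{-b}.$$
Convolving (9) with $C$ gives
$$V_s=(TV)_s+\kappa_s\delta_0,\qquad \kappa_s=14(u-\epsilon m_s), \tag{10}$$
where $m_s$ is the total weight of the moves from $s$. For bent states $m_s=11w+u+w\epsilon$ and $\kappa_s>1.084$. For straight states $m_s=12w+u$ and $\kappa_s>1.076$.

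The functions $V_s$ are nonnegative. Otherwise, since they vanish at infinity, $V_s(x)/h_s$ would attain a negative minimum. By (10) the minimum would also be attained in state $[b]$ at $x-b,\,x-2b,\dots$, which is impossible. Iterating (10) therefore gives
$$1.084\,R_s+1.076\,Q_s\le V_s\le nC, \tag{11}$$
where $R_s$ and $Q_s$ are the sums of $G_{s,t}$ over bent and over straight $t$. The last inequality follows from (8), from $14\epsilon<\alpha$, and from
$$C(x+2b)+C(x+a+b)+14\delta_{-b}(x)\le14\,C(x+b).$$
In particular $X$ visits each site only finitely often, and $R_s+Q_s\le0.943\,C$.

Next we bound the sum of $V_s^2$ away from the origin, using
$$\sum_{x\ne0}V_s(x)^2=\sum_xU_s(x)^2-U_s(0)^2+14\epsilon\,[14\epsilon+2U_s(-b)].$$
For a straight state, (8) gives
$$\begin{gathered}\sum_xU_s^2=(1+\alpha^2+\epsilon^2)K_0-2\alpha(1+\epsilon)K_1+2\epsilon K_2,\\ U_s(0)=C_0-\alpha C_1+\epsilon C_2,\qquad U_s(-b)=(1+\epsilon)C_1-\alpha C_0 .\end{gathered}$$
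For a bent state, dropping the negative term $-2\beta\epsilon K(2b-a)$,
$$\begin{gathered}\sum_xU_s^2\le(n^2+\alpha'^2+\beta^2+2\epsilon^2)K_0-2[n(\alpha'+\beta)+\epsilon(2\alpha'+\beta)]K_1+2(\alpha'\beta+n\epsilon+\epsilon^2)K_{11}+2n\epsilon K_2,\\ U_s(0)=nC_0-(\alpha'+\beta)C_1+\epsilon(C_{11}+C_2),\qquad U_s(-b)=(n+2\epsilon)C_1-\alpha'C_0-\beta C_{11}.\end{gathered}$$
After substituting (6), the coefficient of $K_0$ is positive in both sums. So (5) gives the following bounds.

| state | $\sum_xU_s^2$ | $U_s(0)$ | $U_s(-b)$ | $\sum_{x\ne0}V_s^2$ |
|---|---|---|---|---|
| straight | $<1.3140$ | $>1.0776$ | $<-0.0951$ | $<0.1438$ |
| bent | $<1.3181$ | $>1.0854$ | $<-0.0951$ | $<0.1311$ |

Straight states have more continuations, and we compensate for this with a factor. Put $\phi_s=1.05$ for straight states and $\phi_s=1$ for bent ones, and let
$$g_s=\sum_tG_{s,t}\phi_t=R_s+1.05\,Q_s .$$
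By (11), $1.084\,g_s\le V_s+0.063\,Q_s$ and $Q_s\le V_s$. Hence $1.084^2g_s^2\le V_s^2+0.13\,V_sQ_s$.

A nonempty path that ends in a straight state is a single move of weight $u$, or ends with two equal steps, or ends with the extra move. The moves from a given state with a given step have total weight at most $u$. So for $x\ne0$,
$$Q_s(x)\le u\,\delta_b(x)+0.943\sum_c\left[u^2C(x-2c)+w\epsilon\,C(x-c)\right].$$
With $V_s\le1.015\,C$, $K_1<0.2736$ and $K_2<0.0529$, this gives
$$\sum_{x\ne0}V_sQ_s\le1.015\left[uC_1+0.943\times14\,(u^2K_2+w\epsilon K_1)\right]<0.0152 .$$
The last term therefore adds less than 0.002 to the last column of the table, and for every state
$$\sum_{x\ne0}g_s(x)^2\le B\,\phi_s^2,\qquad B=0.1133 . \tag{12}$$

It remains to insert this into (3). For nonzero increments $y_i=x_i-x_{i-1}$, define $H_0(s)=\phi_s$ and
$$H_k(s;y_1,\dots,y_k)=\sum_tG_{s,t}(y_1)\,H_{k-1}(t;y_2,\dots,y_k).$$
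The probability $P(x_1,\dots,x_k)$ is at most the mean number of increasing time sequences at which $X$ visits $x_1,\dots,x_k$. Since $h_t\le\phi_t$, this is at most $H_k(s;y_1,\dots,y_k)/h_s$, where $s$ is the initial state.

By induction, $\sum_{y_1,\dots,y_k}H_k^2\le B^k\phi_s^2$. Indeed, for fixed $y_1$, Minkowski's inequality bounds the sum over $y_2,\dots,y_k$ by $B^{k-1}g_s(y_1)^2$, and then (12) applies. Thus (3) is finite whenever $\lambda B<1$, and (2) gives
$$p_c\le B/(1+B)<0.102 . \tag{13}$$

For the lower bound we use a different method. It is a recursion that deletes sites as it proceeds, in the spirit of finite-memory counting$^{13}$ and of Weitz's tree of self-avoiding walks.$^{14}$ From now on $p=0.0861$, and the 14 steps are ordered in some fixed way.

Consider a nearest-neighbour path $z_0,\dots,z_m=v$ with $m\ge1$. Let $\Lambda$ be a finite set containing none of $z_0,\dots,z_{m-1}$ and none of their neighbours. Let $\chi(v,\Lambda)$ be the mean number of sites joined to $v$ by open paths in $\Lambda$. Let $D$ be the set of steps $e$ with $v+e\in\Lambda$, and $k=|D|$.

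For $e\in D$, form $\Lambda_e$ from $\Lambda$ by deleting all neighbours of $v$, and all neighbours of the open sites $v+e'$ with $e'\in D$ preceding $e$. Then
$$\chi(v,\Lambda)\le pk+\Big\langle\sum_{e\in D}\omega_{v+e}\,\chi(v+e,\Lambda_e)\Big\rangle . \tag{14}$$
To see this, join $v$ to a given site by a shortest open path whose first step $e$ is as early as possible in the order. After $v+e$ this path stays in $\Lambda_e$. Moreover, $\Lambda_e$ depends only on the states of sites outside it. It is smaller than $\Lambda$, and it satisfies our hypothesis for the path extended by $e$.

Write $a,b,c$ for the last three steps of the path, as far as they exist, with $c$ last. Call the path bent if $b\perp c$, and straight otherwise. Note that $-c\notin D$, and that $-b\notin D$ for a bent path. If $a,b,c$ are mutually perpendicular, call the step $-a$ the *trap*. Define
$$F=0.62+k+0.07\cdot\mathbf 1\{\text{straight}\}-0.079\cdot\mathbf 1\{\text{the trap exists and lies in }D\},$$
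and let $F_e$ be the same quantity for the extended path and $\Lambda_e$.

Let $j_e$ count the steps $e'\in D$ that precede $e$, are perpendicular to it, and have $v+e'$ open. The following distinct steps are unavailable at $v+e$:

- the step $-e$, and also $-c$ if $e\perp c$;
- the $j_e$ steps just counted;
- the step $-b$ if $e$ is the trap, because $v-a-b$ is a neighbour of $z_{m-3}$.

If the path is bent and $e\perp b,c$, the extended path has the trap $-b$. This step is not in the first two groups, and it contributes at most 0.921 to $F_e$.

Hence $F_e+j_e$ is at most 13.69 for $e=c$ and at most 12.62 otherwise. For a bent path it is at most 12.541 if $e\perp b,c$, and at most 11.62 if $e$ is the trap. The saving $0.921p>0.079$ in the last case pays for the last term of $F$.

The set $D$ contains at least $k(k-2)/2$ perpendicular pairs, so $\langle\sum_e\omega_{v+e}j_e\rangle\ge p^2k(k-2)/2$. Altogether,
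$$\Big\langle\sum_{e\in D}\omega_{v+e}F_e\Big\rangle-F\le\begin{cases}p(12.541k+1.228)-\tfrac12p^2k(k-2)-k-0.62&\text{(bent)},\\[2pt] p(12.62k+1.07)-\tfrac12p^2k(k-2)-k-0.69&\text{(straight)}.\end{cases} \tag{15}$$
The maxima of these two quadratics over real $k$ are below $-0.0014$ and $-0.0019$, respectively.

Since $pk<2$, equations (14) and (15) give $\chi(v,\Lambda)\le2000F$ by induction on $|\Lambda|$, the case $k=0$ being trivial. Apply this to the 14 neighbours of the origin in arbitrarily large boxes. The mean cluster size is then finite at $p=0.0861$, which completes the proof of (1).

The lower end of (1) lies 3.2 percent below the numerical value of ref. 3 and proves the bound proposed in ref. 8 for this lattice. The upper end lies less than 15 percent above that value, whereas the paths of ref. 7 necessarily miss it by more than 47 percent. The interval does not rival the simulations in precision. It also still contains both 0.0887 and 0.0909, so it does not by itself decide between the two finite-size fits of ref. 1. Excluding the linear fit would require an upper bound within about two percent of the numerical value, which we have not reached.

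&nbsp;
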